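\documentclass[aps,prl,onecolumn,amsmath,amssymb]{revtex4}
\usepackage{bm}
\newcommand{\av}[1]{\langle #1\rangle}
\begin{document}

\title{Shapes of dispersing particle clusters in the Kraichnan model of turbulence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The self-similar shapes of Lagrangian clusters are studied analytically in the three-dimensional Kraichnan flow with roughness exponent $\xi=2-\gamma$. For every $0<\xi<2$ we prove a moment inequality showing that triangles, and hence the faces of tetrahedra, are more elongated than Gaussian ones. For $\gamma\to0$ and any number of particles, we prove that the mean shape index $\av{I_2}$ is of exact order $\gamma^{2/3}$ and that $\av{I_3}/\av{I_2}\to0$, and we obtain the tail of the distribution of $I_2$ in closed form. For triangles we find the prefactor and the complete limiting shape law. For tetrahedra the prefactor is determined within a factor of two.
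\end{abstract}
\maketitle

Tracers released close together in a turbulent flow separate according to Richardson's law, and a group of three or more of them is also deformed as it grows. This deformation controls the higher-order correlations of an advected scalar \cite{FGV} and underlies Lagrangian models of the velocity gradient \cite{CPS}. The simulations of Biferale \emph{et al.} \cite{B05} gave evidence that tetrahedra reach a self-similar regime of flat and elongated shapes. The mean shape indices, defined below, were $\av{I_2}\simeq0.135$ and $\av{I_3}\simeq0.011$, against $0.22$ and $0.03$ for independent Gaussian points. Later experiments \cite{XOB} and larger simulations \cite{HYS} found similar shapes, the latter with $\av{I_2}\simeq0.16$ and $\av{I_3}\simeq0.015$. Stationary aspect ratios were recently reported for large clouds in rough two-dimensional synthetic flows \cite{C26}.

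Theoretical work has mostly used Kraichnan's white-in-time velocity field \cite{K68}, in which a cluster performs a diffusion process \cite{BGK,GZ}. Its zero modes have been studied by perturbation theory for very rough fields \cite{MM}, and by boundary-layer analysis around collinear configurations for almost smooth ones \cite{SS,BFL}. The result closest to ours is due to Pumir and Wilkinson \cite{PW}. They replaced the flow by a uniform random strain plus independent noise of adjustable strength $\lambda$. For planar triangles they found that $z=2\sqrt{I_1I_2}$ has density proportional to $1/(\lambda+z^2)$, so that $\av{I_2}\sim\lambda^{1/2}$. To our knowledge, neither a non-perturbative bound on the elongation nor a limiting shape law has been derived for the rough velocity field itself. In this Letter we prove both, with no closure and no selection of clusters.

The velocity is Gaussian, incompressible and white in time. Its increments over a separation $\bm r$ have covariance $2\bm D(\bm r)\delta(t-t')$, with
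\[
\bm D(\bm r)=r^{\xi}\left[(1+\beta)\bm 1-\beta\,\hat{\bm r}\hat{\bm r}\right],\qquad \beta=\xi/2,\qquad \gamma=2-\xi,\qquad 0<\xi<2 .
\]
Richardson's $t^3$ law corresponds to $\xi=4/3$. The relative positions of $N\ge3$ particles in three dimensions diffuse with the generator \cite{FGV}
\[
L=-\sum_{i<j}\bm D(\bm x_i-\bm x_j):\partial_{\bm x_i}\partial_{\bm x_j}.
\]
We write $[f,g]=\frac12\{L(fg)-fLg-gLf\}$. For any pair distance $r=r_{ij}$,
\begin{equation}
Lr^p=p(p+1+\xi)r^{p-\gamma},\qquad L\ln r=(3-\gamma)r^{-\gamma}.
\label{pair}
\end{equation}
Let $g_1\ge g_2\ge g_3$ be the eigenvalues of the inertia matrix $\bm I=\sum_i(\bm x_i-\bar{\bm x})(\bm x_i-\bar{\bm x})^T$. The size $R$ is given by $R^2=g_1+g_2+g_3=N^{-1}\sum_{i<j}r_{ij}^2$, and the shape indices are $I_i=g_i/R^2$, as in Refs.~\cite{CPS,B05}. We also use $e_2=I_1I_2+I_1I_3+I_2I_3$ and $e_3=I_1I_2I_3$, which satisfy $I_2/3\le e_2\le3I_2$ and $3e_3\le e_2^2$.

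The existence of a self-similar regime in this model is expected from Ref.~\cite{BGK}, and follows from standard theory. Divide lengths by $(3\gamma t)^{1/\gamma}$ and use the time $\ln t/(3\gamma)$. The generator becomes ${\cal G}=L-3\sum_i\bm x_i\cdot\partial_{\bm x_i}$. Each $W=r_{ij}^\gamma$ is then a square-root diffusion, with ${\cal G}W=3\gamma(1-W)$ and $[W,W]=\gamma^2W$. It never reaches $0$ or $\infty$, and it relaxes to the Gamma law of mean $1$ and shape parameter $3/\gamma$. Away from collisions $L$ is smooth and elliptic. Indeed, its quadratic form on vectors $\bm c_j$ of zero sum is proportional to $\int d^3k\,k^{-5-\xi}|\bm k\times\sum_j\bm c_je^{i\bm k\cdot\bm x_j}|^2$. A non-explosive elliptic diffusion on a connected manifold, with tight laws, has a unique invariant probability and converges to it from every starting point (the Krylov--Bogoliubov and Doob theorems \cite{DZ}). Hence every cluster of distinct particles, for instance a regular tetrahedron, approaches the same self-similar law.

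We denote averages over this law by $\av{\cdot}$. By uniqueness, the law is symmetric under permutations, and any three particles follow the law for $N=3$. By It\^o's formula,
\begin{equation}
\av{{\cal G}f}=0
\label{stat}
\end{equation}
whenever $f$ is smooth away from collisions and $f$, ${\cal G}f$, $[f,f]$ are integrable. This holds for all the functions used below. For scale-invariant $f$ it reads $\av{Lf}=0$. Our results are the following.

(i) Let $\Delta$ be four times the squared area of the triangle formed by any three particles, and let $R$ and $I_i$ refer to that triangle. For every $0<\xi<2$,
\begin{equation}
\frac{\av{\Delta}}{\av{r_{12}^4}}<\frac{3(8+\xi)}{16(5+\xi)}<\frac3{10},\qquad
\frac{\av{R^4I_1I_2}}{\av{R^4}}<\frac{8+\xi}{64+12\xi}<\frac18 .
\label{R1}
\end{equation}
The numbers $3/10$ and $1/8$ are the values for independent Gaussian points.

(ii) For a triangle, let $U=\ln(r_{\max}/r_{\min})$ and let $\pi-\vartheta$ be its largest angle. As $\gamma\to0$, the variables $v=\gamma^{1/3}U$ and $y=\vartheta/\sqrt{2\gamma U/3}$ converge jointly in law, with density
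\begin{equation}
P(v,y)=\frac{3\,e^{-(v/v_0)^{3/2}}}{2\Gamma(1/3)\sqrt{v_0v}}\;\frac{y}{(1+y^2)^{3/2}},\qquad v_0=\left(\frac{3\pi^2}{8}\right)^{1/3},
\label{R2}
\end{equation}
on $v,y>0$. Moreover $\av{v}\to v_0/\Gamma(1/3)$.

(iii) For each fixed $N\ge3$, as $\gamma\to0$,
\begin{equation}
\av{I_2}=c_N(\gamma)\,A\,\gamma^{2/3},\qquad A=\frac{(\pi-2)v_0}{6\Gamma(1/3)}\simeq0.110,\qquad 1-o(1)\le c_N(\gamma)\le N-2+o(1).
\label{R3}
\end{equation}
Thus $c_3\to1$, while $c_4$ is asymptotically between $1$ and $2$. For every $N$,
\begin{equation}
\frac{\av{I_3}}{\av{I_2}}\to0,\qquad
\frac{{\rm Prob}(I_2>s)}{\av{I_2}}\to\frac{2}{\pi-2}\left[\frac1{\sqrt{s(1-s)}}-2\right]\quad(0<s\le\tfrac12).
\label{R4}
\end{equation}
Typical values of $I_2$ are far below the mean: $\gamma^{1/3}\ln(1/I_2)$ is bounded away from $0$ and $\infty$ in probability.

We begin with (i). Let $s_1,s_2,s_3$ be the squared sides. Differentiating $\Delta=|(\bm x_1-\bm x_3)\times(\bm x_2-\bm x_3)|^2$ gives
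\begin{equation}
L\Delta=(2+\xi)\Big\{Z-\sum_{i<j}(s_i^\beta-s_j^\beta)(s_i-s_j)\Big\}-\xi\Delta\sum_is_i^{\beta-1},\qquad Z=\sum_is_i^{1+\beta}.
\label{LD}
\end{equation}
By homogeneity we may take $s_1+s_2+s_3=3$. With $Q=\sum_{i<j}(s_i-s_j)^2$, Heron's formula reads $\Delta=3/4-Q/6$. The function $s^{\beta-1}$ is convex and decreasing, so
\[
\frac{s_i^\beta-s_j^\beta}{s_i-s_j}\ge\beta\Big(\frac{s_i+s_j}2\Big)^{\beta-1}\ge\frac\xi3,\qquad \sum_is_i^{\beta-1}\ge3 .
\]
Also $s^{1+\beta}\le(1-\beta)s+\beta s^2$ gives $Z\le3+\beta Q/3$. Inserting these bounds in (\ref{LD}),
\[
L\Delta\le(2+\xi/4)Z-\xi Q\,(1/6+5\xi/24).
\]
Therefore $L\Delta<(2+\xi/4)Z$ unless the triangle is equilateral. Equation (\ref{stat}) gives $12\av{\Delta}=\av{L\Delta}$ and $3\av{r^4}=(5+\xi)\av{r^{2+\xi}}$, and the first inequality in (\ref{R1}) follows. The second follows from $R^4I_1I_2=\Delta/3$ and $9R^4=2\sum_is_i^2+4\Delta$.

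From now on $\gamma$ is small. We write $X\lesssim Y$ or $X=O(Y)$ for bounds whose constants do not depend on $\gamma$, although they may depend on $N$ and on fixed auxiliary functions. Let $\Omega$ be the event that $|\ln r_{ij}|\le\gamma^{-2/3}$ for all pairs. By the Chernoff bound for the Gamma law, its complement has probability $O(\exp(-{\rm const}\,\gamma^{-1/3}))$. Moments of $W$ and $1/W$ of any fixed order stay bounded as $\gamma\to0$. Hence, for quantities bounded by a polynomial in $1/\gamma$, $r_{ij}^{-\gamma}$ and $|\ln r_{ij}|$, the complement of $\Omega$ contributes less than any power of $\gamma$ to the average. This covers all the quantities below, so pointwise estimates are needed only on $\Omega$. There $r_{ij}^{-\gamma}=1+O(\gamma^{1/3})$.

To prove (ii) we need the generator in shape variables. Put $\bm a=\bm x_1-\bm x_2$, $\bm b=\bm x_3-\bm x_1$ and $\bm c=\bm a+\bm b$, so that
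\[
L=\bm D(\bm a):\partial_{\bm a}\partial_{\bm a}+\bm D(\bm b):\partial_{\bm b}\partial_{\bm b}+\{\bm D(\bm c)-\bm D(\bm a)-\bm D(\bm b)\}:\partial_{\bm a}\partial_{\bm b}.
\]
Let $u=\ln(b/a)$, let $\theta$ be the angle between $\bm a$ and $\bm b$, and write $S=\sin\theta$, $C=\cos\theta$. The interior angle at $\bm x_1$ is $\pi-\theta$. Define
\[
\alpha=a^{-\gamma}-c^{-\gamma},\quad \alpha'=b^{-\gamma}-c^{-\gamma},\quad B=\alpha+\alpha',\quad B'=\alpha e^{-u}+\alpha'e^{u}.
\]
The coefficient of $\partial_{\bm a}\partial_{\bm b}$, divided by $ab$, equals
\[
c^{-\gamma}\{2(1+\beta)C\bm 1-\beta(\hat{\bm a}\hat{\bm b}+\hat{\bm b}\hat{\bm a})\}-(1+\beta)B'\bm 1+\beta(\alpha e^{-u}\hat{\bm a}\hat{\bm a}+\alpha'e^u\hat{\bm b}\hat{\bm b}).
\]
We have $a\partial_{\bm a}\theta=(C\hat{\bm a}-\hat{\bm b})/S$ and $a^2\nabla_{\bm a}^2\theta=C/S$, likewise for $\bm b$, and $ab\,\partial_{\bm a}\partial_{\bm b}\theta=-\bm n\bm n/S$, where $\bm n$ is the unit normal to the triangle. These give the exact coefficients
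\begin{align}
[u,u]&=(2+\beta)c^{-\gamma}S^2+B+CB', & Lu&=(3-\gamma)(b^{-\gamma}-a^{-\gamma}),\nonumber\\
[\theta,\theta]&=(2+\beta)c^{-\gamma}S^2+(1+\beta)(B+CB'), & L\theta&=(1+\beta)(CB+B')/S,\label{gen}\\
[u,\theta]&=\tfrac12\beta S(\alpha e^{-u}-\alpha'e^u).\nonumber
\end{align}
We shall extract two balances from (\ref{stat}), one for the side ratio and one for the angle.

On $\Omega$ we have $\alpha=\gamma\ln(c/a)(1+O(\gamma^{1/3}))$, and similarly for $\alpha'$. Since $|\ln(c/b)|\lesssim e^{-u}$ for $u\ge1$ and $|\ln(c/a)|\lesssim e^{u}$ for $u\le-1$, it follows that $|B|+|B'|\lesssim\gamma(1+U)$. Also $Lu=-3\gamma u(1+O(\gamma^{1/3}))$. Take a function $\phi(u)$ with $\phi'(0)=0$ and $|\phi''|\lesssim1$. Then $\av{L\phi}=0$ gives the first balance,
\begin{equation}
\big|\av{S^2\phi''}-\gamma\av{u\phi'}\big|\lesssim\gamma^{1/3}\av{S^2|\phi''|+\gamma|u\phi'|}+\gamma\av{1+U}.
\label{bal1}
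\end{equation}

The second balance needs the coefficients more precisely, but only for $\theta\le5\pi/6$. Set $p=a/(a+b)=1/(1+e^u)$ and $q=1-p$. In this range $c^2=(a+b)^2\{1-2pq(1-C)\}$ gives
\[
\ln(c/a)=\ln(1/p)+O(pq\theta^2),\qquad \ln(c/b)=\ln(1/q)+O(pq\theta^2).
\]
Since $1+e^{-u}=1/q$ and $1+e^u=1/p$, both $B+CB'$ and $CB+B'$ are equal to $\gamma h(u)\{1+O(\gamma^{1/3}+\theta^2)\}$, where
\[
h(u)=\frac{\ln(1/p)}{q}+\frac{\ln(1/q)}{p}.
\]
The function $h$ is comparable to $1+|u|$, equals $|u|+O(1)$, and has bounded first and second derivatives. Define
\[
\epsilon(u)=\sqrt{2\gamma h(u)/3},
\]
so that $\gamma^{1/2}\lesssim\epsilon\lesssim\gamma^{1/6}$ on $\Omega$. On $\Omega\cap\{\theta\le5\pi/6\}$, Eqs.~(\ref{gen}) become
\begin{gather}
[\theta,\theta]=3(S^2+\epsilon^2)(1+O(\gamma^{1/3}))+O(\epsilon^2\theta^2),\qquad
L\theta=\frac{3\epsilon^2}{\theta}\{1+O(\gamma^{1/3}+\theta^2)\},\nonumber\\
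[u,u]\lesssim S^2+\epsilon^2,\qquad |[u,\theta]|\lesssim S\epsilon^2,\qquad |Lu|\lesssim\epsilon^2 .
\label{coef}
\end{gather}
Thus $\epsilon$ is the width of the layer around collinear configurations. Such a layer is familiar from Refs.~\cite{SS,BFL,PW}. What matters here is that its width grows as $\sqrt{|u|}$.

We treat the layer with a corrector, as in the perturbed test function method of stochastic averaging \cite{PSV}. Let $F(y)$ be smooth and even, and either equal to $1$ or of compact support. Define $H$ and $J$ by $H(0)=0$ and
\[
H'(y)=\frac{\sqrt{1+y^2}}{y}\int_0^y\frac{F(s)\,s\,ds}{(1+s^2)^{3/2}},\qquad J=\int_0^\infty\frac{F(s)\,s\,ds}{(1+s^2)^{3/2}} .
\]
Note that $J=1$ for $F=1$. The function $H$ is smooth and even, and solves $(1+y^2)H''+H'/y=F$. At large $y$ we have $H'=J+O(1/y)$ and $H''=O(1/y^2)$, while $H-Jy$ and $H-yH'$ are $O(\ln y)$. Fix a smooth function $w(\theta)\ge0$ with $w(\theta)+w(\pi-\theta)=1$, equal to $1$ on $[0,\pi/6]$ and positive on $[0,5\pi/6)$. Its integral over $[0,\pi]$ is $\pi/2$. Put
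\[
g(u,\theta)=w(\theta)\{\epsilon H(\theta/\epsilon)-J\theta\}-\frac{2J}{\pi}\int_\theta^\pi(\theta'-\theta)w(\theta')\,d\theta' .
\]
This vanishes for $\theta\ge5\pi/6$. For $\theta\le\pi/6$ it equals $\epsilon H(\theta/\epsilon)-J\theta^2/\pi+{\rm const}$, so it is smooth also at collinear configurations.

Let $\eta=\gamma^{1/7}$, so that $\epsilon\ln(1/\epsilon)\lesssim\eta$ on $\Omega$. The properties of $H$ and $h$ give
\begin{equation}
|g|+|g_{u\theta}|\lesssim1,\qquad |g_u|+|g_{uu}|\lesssim\eta,\qquad \frac{|g_\theta|}{\theta}\lesssim\frac1\epsilon,\qquad |g_{\theta\theta}|\lesssim1+\frac{\epsilon}{\theta^2+\epsilon^2},
\label{gb}
\end{equation}
and
\begin{equation}
(S^2+\epsilon^2)g_{\theta\theta}+\frac{\epsilon^2}{\theta}g_\theta=w\Big\{\epsilon F(\theta/\epsilon)-\frac{2J}\pi S^2\Big\}+O\big(\eta(S^2+w\epsilon)\big).
\label{corr}
\end{equation}
Indeed, for $\theta\le\pi/6$ the error in (\ref{corr}) is exactly $(S^2-\theta^2)H''/\epsilon-4J\epsilon^2/\pi=O(\epsilon S^2+\epsilon^2)$. For $\pi/6\le\theta\le5\pi/6$ we have $S^2\ge1/4$, and $\epsilon H(\theta/\epsilon)-J\theta$ is $O(\eta)$ together with its first two $\theta$-derivatives.

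Now apply (\ref{stat}) to $\psi(u)g$, where $|\psi|+|\psi'|+|\psi''|\lesssim1$. By (\ref{coef}) and (\ref{gb}), the terms with only $\theta$-derivatives equal $3\psi$ times the left side of (\ref{corr}), up to $O(|\psi|\{\gamma^{1/3}(S^2+\epsilon)+\epsilon\theta^2\})$. The terms containing a $u$-derivative are $O((|\psi'|+|\psi''|+\eta|\psi|)(S^2+\epsilon^2))$. Since $\epsilon\lesssim w\epsilon+S^2$ on the support of $g$, we obtain the second balance,
\begin{equation}
\Big|\Big\langle\psi w\Big\{\epsilon F(\theta/\epsilon)-\frac{2J}{\pi}S^2\Big\}\Big\rangle\Big|\lesssim\av{(|\psi'|+|\psi''|+\eta|\psi|)(S^2+\epsilon^2)}+\eta\av{|\psi|w\epsilon}+\gamma .
\label{bal2}
\end{equation}

The two balances first fix the scale of $U$. Let $m^2=1+\av{U^2}$. The largest angle of a triangle has the largest sine, and at its vertex $\theta\le2\pi/3$. By permutation symmetry, therefore, $\av{S^2}\lesssim\av{wS^2}$. Symmetry also gives $\av{U^2}\le3\av{u^2}$. Equation (\ref{bal2}) with $\psi=F=1$ yields $\av{S^2}\lesssim\sqrt{\gamma m}+\gamma m$. Equation (\ref{bal1}) with $\phi=u^2/2$ yields $\gamma m^2\lesssim\av{S^2}+\gamma m$. Hence
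\begin{equation}
\av{U^2}\lesssim\gamma^{-2/3},\qquad \av{S^2}+\av{\epsilon}\lesssim\gamma^{1/3},\qquad \av{\epsilon^2}\lesssim\gamma^{2/3}.
\label{apriori}
\end{equation}

Next we show that $U$ is not typically smaller than $\gamma^{-1/3}$. For $K\ge1$ take $\psi=(1+u^2)^{-1/4}(1+u^2/K^2)^{-1}$. Uniformly in $K$, it satisfies $|\psi'|+|\psi''|\lesssim\psi$ and $\int\psi\,du\lesssim\sqrt K$. Equation (\ref{bal1}) with $\phi''=\psi$ gives $\av{\psi S^2}\lesssim\gamma^{2/3}\sqrt K$. Equation (\ref{bal2}) with $F=1$ then gives $\av{\psi w\epsilon}\lesssim\gamma^{2/3}\sqrt K$. But $\psi w\epsilon\gtrsim\sqrt\gamma$ when $|u|\le K$ and $\theta\le2\pi/3$. If $U\le K$, these conditions hold at the vertex with the largest angle. Thus
\begin{equation}
{\rm Prob}(U\le K)\lesssim\gamma^{1/6}\sqrt K .
\label{small}
\end{equation}
By (\ref{apriori}) and (\ref{small}), the variables $v=\gamma^{1/3}U$ are uniformly integrable, and no limit of their laws has an atom at $0$.

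To identify the limit, take $\psi(u)=\Psi(\gamma^{1/3}u)$ with $\Psi$ smooth and compactly supported in $(0,\infty)$. The right side of (\ref{bal2}) is then $o(\gamma^{1/3})$. On the support of $\psi$, the shortest side is $a$ and $u=U+O(e^{-u})$. Exchanging particles $1$ and $2$ maps $(u,\theta)$ to $(u,\pi-\theta)$ up to $O(e^{-u})$, so it exchanges $w$ and $1-w$ with negligible error. Adding (\ref{bal2}) with $F=1$ to its image under this exchange,
\[
\av{\psi S^2}=\frac\pi2\av{\psi\epsilon}+o(\gamma^{1/3}).
\]
Now take $\Phi$ smooth and compactly supported in $(0,\infty)$, set $\Psi=\Phi''$, and use (\ref{bal1}) with $\phi=\gamma^{-2/3}\Phi(\gamma^{1/3}u)$. Each side is the shortest with probability $1/3$, and $\epsilon=\gamma^{1/3}\sqrt{2v/3}\,(1+o(1))$ on the support. Therefore every limit law $P$ of $v$ satisfies
\[
\int\Big\{\frac{\pi}{\sqrt6}\sqrt v\,\Phi''-v\,\Phi'\Big\}\,dP=0 .
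\]
It follows that $P$ has a smooth density on $(0,\infty)$, with $(\pi/\sqrt6)(\sqrt vP)'+vP=j$ for some constant $j$. If $j\ne0$, then $P\sim j/v$ at infinity, which is not integrable. So $j=0$, and $P$ is the first factor in (\ref{R2}). Uniform integrability gives $\av v\to v_0/\Gamma(1/3)$.

For the angle, compare (\ref{bal2}) for a compactly supported $F$ with (\ref{bal2}) for $F=1$. This gives $\av{\psi w\epsilon F(\theta/\epsilon)}=\frac J2\av{\psi\epsilon}+o(\gamma^{1/3})$. Only configurations with $\theta=O(\epsilon)$ contribute on the left. For them $w=1$, $\theta=\vartheta$ and $\theta/\epsilon=y(1+o(1))$. They belong to one of the six equally likely labelings of the triangle. Hence
\[
\av{\Psi(v)\sqrt v\,F(y)}-J\av{\Psi(v)\sqrt v}\to0 ,
\]
which is the product form (\ref{R2}). This proves (ii).

We now pass from triangles to clusters of any size. Let $L_0$ and $[\cdot,\cdot]_0$ refer to $\xi=2$, where the flow is a random volume-preserving linear map. At $R=1$ all separations are at most $\sqrt2$, and $\bm D$ differs from its value at $\xi=2$ by $O(\gamma)$. Consequently
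\begin{equation}
R^\gamma Lf=L_0f+O(\gamma)
\label{pert}
\end{equation}
for $f=\ln R$, and for any fixed scale-invariant $f$ that is smooth on the whole sphere $R=1$.

For symmetric functions $f,\tilde f$ of the $g_i$, the definition of $L_0$ gives
\[
[f,\tilde f]_0=6\sum_iX_i\tilde X_i-2\sum_iX_i\sum_j\tilde X_j,\qquad X_i=g_i\frac{\partial f}{\partial g_i},\quad \tilde X_i=g_i\frac{\partial\tilde f}{\partial g_i}.
\]
Let $E_1=R^2$, $E_2=R^4e_2$ and $E_3=R^6e_3$. By the Cauchy--Binet formula, $NE_2$ is the sum of $\Delta$ over all triples. Equations (\ref{pair}) and (\ref{LD}) thus give $L_0E_1=10E_1$ and $L_0E_2=10E_2$, and volume conservation gives $L_0E_3=0$. The brackets are
\[
[E_1,E_1]_0=4E_1^2-12E_2,\quad [E_1,E_2]_0=2E_1E_2-18E_3,\quad [E_2,E_2]_0=4E_2^2-12E_1E_3,
\]
and those involving $E_3$ vanish. The chain rule then yields
\begin{align}
L_0\ln R&=3+6e_2,\label{L1}\\
L_0\chi(\ln e_3)&=36(1-3e_2)\chi''-18(1+2e_2)\chi',\label{L2}\\
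L_0e_2^n&=6n\{(2n-1)e_2^n-4(2n+1)e_2^{n+1}\}+O(e_3),\qquad n\ge1 .\label{L3}
\end{align}

The order of magnitude of the elongation follows from a sum rule. Apply (\ref{stat}) to $\ln(R/r_{12})$ and use (\ref{pair}), (\ref{pert}) and (\ref{L1}):
\begin{equation}
2\av{R^{-\gamma}e_2}=\av{r_{12}^{-\gamma}-R^{-\gamma}}+O(\gamma).
\label{sum}
\end{equation}
For $j\ge3$, let $\ell_j\ge0$ be the logarithm of the ratio of the longest side of the triangle $(1,2,j)$ to $r_{12}$. Since $R$ is comparable to $\max_jr_{1j}$,
\[
\ell_3-O(1)\le\ln(R/r_{12})\le\ell_3+\dots+\ell_N+O(1).
\]
The two longest sides of a triangle are within a factor of two of each other, so $\av{\ell_j}=\av U/3+O(1)$. In particular $\av{|\ln(R/r_{12})|}\lesssim\gamma^{-1/3}$. Expanding (\ref{sum}) on $\Omega$ gives $\av{e_2}=\frac\gamma2\av{\ln(R/r_{12})}+O(\gamma)$. By (ii), therefore,
\begin{equation}
1-o(1)\le\frac{6\Gamma(1/3)}{v_0}\,\frac{\av{e_2}}{\gamma^{2/3}}\le N-2+o(1).
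\label{e2}
\end{equation}

It remains to find which shapes carry this average. Consider the weighted mean $\av{X}_*=\av{e_2X}/\av{e_2}$. If $f$ is a smooth scale-invariant function with $|L_0f|\lesssim e_2$, then (\ref{stat}), (\ref{pert}) and (\ref{e2}) give
\begin{equation}
\av{L_0f}=O(\gamma)=o(\av{e_2}).
\label{zero}
\end{equation}
Let $\rho$ be smooth, with values in $[0,1]$, equal to $0$ below $-2$ and to $1$ above $-1$. For fixed $k\ge1$, choose $\chi'(x)=e^{x/2}\rho(x/k)$ in (\ref{L2}). The function $\chi(\ln e_3)$ is constant near $e_3=0$, hence smooth, and
\[
L_0\chi=\sqrt{e_3}\,\{-90\,e_2\,\rho+36(1-3e_2)\rho'/k\}.
\]
Since $\sqrt{e_3}\le e_2$, Eq.~(\ref{zero}) gives $\av{\sqrt{e_3}\,\rho}_*\le{\rm const}/k+o(1)$, with a constant independent of $k$. Where $\rho<1$ we have $\sqrt{e_3}\le e^{-k/2}$. Letting first $\gamma\to0$ and then $k\to\infty$, we obtain $\av{\sqrt{e_3}}_*\to0$. This also gives $\av{e_3}\le\av{e_2\sqrt{e_3}}=o(\av{e_2})$.

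We can now use (\ref{L3}) in (\ref{zero}). With $z=2\sqrt{e_2}$, it gives $(2n+1)\av{z^{2n}}_*-(2n-1)\av{z^{2n-2}}_*\to0$, and so
\[
\av{z^{2n}}_*\to\frac1{2n+1}.
\]
Under the weighted law, $e_3$ therefore tends to zero and $z$ becomes uniform on $[0,1]$. This corresponds to the $z^{-2}$ tail found for planar triangles in Ref.~\cite{PW}. The limit gives no weight to $e_2=0$, and on its support $I_3=0$ and $z^2=4I_2(1-I_2)$. The functions $I_2/e_2$, $I_3/e_2$ and ${\bf 1}_{I_2>s}/e_2$ are bounded, and continuous almost everywhere for the limit law. Hence
\[
\frac{\av{I_2}}{\av{e_2}}\to\int_0^1\frac{2\,dz}{1+\sqrt{1-z^2}}=\pi-2,\qquad \frac{\av{I_3}}{\av{e_2}}\to0,\qquad \frac{{\rm Prob}(I_2>s)}{\av{e_2}}\to\int_{2\sqrt{s(1-s)}}^1\frac{4\,dz}{z^2}.
\]
Together with (\ref{e2}), these limits prove (\ref{R3}) and (\ref{R4}).

Finally, each triple has $\Delta\le r_{\min}^2r_{\max}^2$, so $I_2\lesssim\sum e^{-2U}$, with the sum over all triples. By (\ref{small}), $\gamma^{1/3}\ln(1/I_2)$ stays away from $0$ in probability. Conversely, any one triple gives $I_2\gtrsim(r_{\min}/R)^4\sin^2\vartheta$. Here $\av{|\ln(R/r_{\min})|}\lesssim\gamma^{-1/3}$, and by (ii) $\sin\vartheta\ge\gamma$ with probability tending to one. So $\gamma^{1/3}\ln(1/I_2)$ is also bounded in probability, which completes the proof of (iii).

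Several questions are left open. We have not determined the limit of $c_4$ or the exact order of $\av{I_3}$. The proofs concern Kraichnan's flow, not the Navier--Stokes equations, and they do not address the instantaneous velocity statistics measured in Ref.~\cite{B05}. At the Richardson value $\xi=4/3$, the second bound in (\ref{R1}) is $7/60$, against the Gaussian $1/8$. Extrapolating (\ref{R3}) to this value would put $\av{I_2}$ for tetrahedra between $0.08$ and $0.17$. That interval contains the values of Refs.~\cite{B05,HYS}, but $\gamma=2/3$ is not small and the extrapolation is uncontrolled.

In summary, the flow elongates triangles beyond the Gaussian level at every roughness, and an almost smooth flow produces needles whose particle spacings are very unequal. A close pair inside a triangle feels eddies of all the intermediate sizes, which bend the triangle by an angle of order $\sqrt{\gamma U}$. The bending makes $U$ diffuse, with a diffusivity of the same order. The faster turnover of the small eddies pulls $U$ back at a speed $\gamma U$. The balance of the two effects selects $U\sim\gamma^{-1/3}$, and the sum rule (\ref{sum}) converts this into $\av{I_2}\sim\gamma^{2/3}$. A model with uniform noise of strength $\lambda\propto\gamma$ has no such hierarchy and gives the exponent $1/2$ instead. The rare clusters that are not needles are almost planar, so in this regime flatness, like elongation, has a dynamical origin. The joint law of side ratio and bending angle can be measured by particle tracking, and would show how much of this hierarchy survives in real turbulence.

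\begin{thebibliography}{99}
\bibitem{FGV} G. Falkovich, K. Gaw\c{e}dzki and M. Vergassola, Rev. Mod. Phys. {\bf 73}, 913 (2001).
\bibitem{CPS} M. Chertkov, A. Pumir and B. I. Shraiman, Phys. Fluids {\bf 11}, 2394 (1999); A. Pumir, B. I. Shraiman and M. Chertkov, Phys. Rev. Lett. {\bf 85}, 5324 (2000).
\bibitem{B05} L. Biferale, G. Boffetta, A. Celani, B. J. Devenish, A. Lanotte and F. Toschi, Phys. Fluids {\bf 17}, 111701 (2005); arXiv:nlin/0503070.
\bibitem{XOB} H. Xu, N. T. Ouellette and E. Bodenschatz, New J. Phys. {\bf 10}, 013012 (2008).
\bibitem{HYS} J. F. Hackl, P. K. Yeung, B. L. Sawford and M. S. Borgas, Bull. Am. Phys. Soc. {\bf 53}(15), PB.6 (2008); J. F. Hackl, P. K. Yeung and B. L. Sawford, Phys. Fluids {\bf 23}, 065103 (2011).
\bibitem{C26} M. Chertkov, arXiv:2605.27606 (2026).
\bibitem{K68} R. H. Kraichnan, Phys. Fluids {\bf 11}, 945 (1968).
\bibitem{BGK} D. Bernard, K. Gaw\c{e}dzki and A. Kupiainen, J. Stat. Phys. {\bf 90}, 519 (1998).
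\bibitem{GZ} O. Gat and R. Zeitak, Phys. Rev. E {\bf 57}, 5511 (1998).
\bibitem{MM} A. Mazzino and P. Muratore-Ginanneschi, arXiv:0903.2731 (2009).
\bibitem{SS} B. I. Shraiman and E. D. Siggia, Phys. Rev. Lett. {\bf 77}, 2463 (1996); A. Pumir, B. I. Shraiman and E. D. Siggia, Phys. Rev. E {\bf 55}, R1263 (1997).
\bibitem{BFL} E. Balkovsky, G. Falkovich and V. Lebedev, Phys. Rev. E {\bf 55}, R4881 (1997).
\bibitem{PW} A. Pumir and M. Wilkinson, J. Stat. Phys. {\bf 152}, 934 (2013); arXiv:1303.0419.
\bibitem{DZ} G. Da Prato and J. Zabczyk, \emph{Ergodicity for Infinite Dimensional Systems} (Cambridge University Press, 1996), Secs. 3.1 and 4.2.
\bibitem{PSV} G. C. Papanicolaou, D. W. Stroock and S. R. S. Varadhan, in \emph{Papers from the Duke Turbulence Conference}, Duke Univ. Math. Ser. III (1977).
\end{thebibliography}

\end{document}
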